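# Quantifier alternation and separability for languages of vector addition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of regular languages separates $K$ from $L$ if one of its members includes $K$ and avoids $L$. For reachability languages of vector addition systems (VAS), this is known to be decidable for the piecewise testable languages and for the class of all regular languages. We prove a transfer theorem for a family of classes given by three closure axioms: for each of them, separability of VAS languages is decidable if and only if separability of regular languages is. The family contains the levels $\Sigma_n$, $n\ge2$, of the quantifier alternation hierarchy. Combined with the algorithms for regular inputs, the theorem decides, for every $n$, whether two VAS languages can be separated by a first-order sentence with $n$ quantifier blocks.

## 1 Introduction

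The reachability languages of labeled vector addition systems, or *VAS languages*, describe the terminating behaviors of many concurrent systems. Their emptiness problem is decidable [14], but finer questions tend to require a fresh analysis of the reachability algorithm. Czerwiński, Hofman and Zetzsche [1] removed this obstacle for one family of questions. They proved that an *unboundedness predicate* can be decided for VAS languages whenever it can be decided for regular languages. One of their motives was *separability*: the search for a simple language that includes $K$ and avoids $L$, and thereby explains why the two are disjoint.

This raises the question whether separability itself transfers from regular languages to VAS languages. For VAS inputs, algorithms are known when the separator must be piecewise testable [2], bounded and regular [1], or just regular. The last case was settled by Keskin and Meyer [10]. However, the existence of a regular separator does not tell us how simple a separator can be.

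The classical measure of simplicity is quantifier alternation in first-order logic. For regular inputs, separability is decidable for $\Sigma_2$ [20], for $\Sigma_3$ [17] and for full first-order logic [8, 18]. A recent preprint treats all integer levels of the dot-depth hierarchy [5]. For VAS inputs, to our knowledge, no level beyond the first was known to be decidable.

**Contribution.** We define *admissible* classes of star-free languages and prove the following.

1. For every admissible class, separability of VAS languages is decidable if and only if separability of regular languages is. The reduction does not depend on the class.
2. For every $n$, separability of VAS languages by $\Sigma_n$ sentences and by $\Pi_n$ sentences is decidable, with or without the successor relation. For $n\ge4$, the algorithm for regular inputs comes from [5]. Nothing else relies on that preprint.
3. The same holds for full first-order logic. Finding the least number of quantifier blocks of a separator therefore reduces to the regular case.

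There are two main difficulties. Pumping a run of one VAS forces us to pump a run of the other, possibly where its counters are low. Moreover, $\Sigma_n$ is not closed under complement, so a factorization of one word can be copied to the other in only one direction.

We do not cover the Boolean closures of the levels $\Sigma_n$, and we obtain no upper complexity bound.

**Related work.** As in [2], our algorithm runs two semi-decision procedures in parallel. Regular separability of VAS languages was studied in [4, 10]. The cone argument in Lemma 5.8 is inspired by the treatment of integer VAS in [4].

We do not invoke the KLMST decomposition, but we borrow from it. Our frames resemble its sequences of components, our final construction of runs follows Lambert's iteration lemma [11], and induction on the dimension of a space of effects is taken from Leroux and Schmitz [13].

On the logical side, the inequality in Lemma 5.1(e) goes back to Pin and Weil [16]. Place and Zeitoun [20] combined it with factorization forests [21] to solve separation problems. Van Gool and Steinberg [6] studied star-free languages through saturated models.

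**Organization.** Section 2 fixes notation, Section 3 states the main result, and Section 4 draws the consequences. Section 5 contains the proof. A geometric lemma and two reductions between regular problems are in the appendix.

## 2 Preliminaries

A $d$-dimensional *VAS* over an alphabet $A$ consists of a finite set $T$ of transitions, an effect map $\Delta\colon T\to\mathbb Z^d$, a labeling $h\colon T\to A\cup\{\varepsilon\}$, and vectors $s,t\in\mathbb N^d$. Both maps extend to morphisms on $T^*$. A *run* is a word $x\in T^*$ with $s+\Delta(x)=t$ such that $s+\Delta(u)\ge0$ for every prefix $u$ of $x$. The language of the VAS is the set of labels of its runs. We call the coordinates *counters*.

A language $K$ is *$\mathcal C$-separable from* $L$ if some $S\in\mathcal C$ satisfies $K\subseteq S$ and $S\cap L=\emptyset$.

For a class $\mathcal D$, let $\text{co-}\mathcal D$ be the class of complements of its members. Let $\mathrm{Pol}(\mathcal D)$ consist of the finite unions of *marked products* $S_0a_1S_1\cdots a_rS_r$, with $r\ge0$, $S_i\in\mathcal D$ and $a_i\in A$. If $\mathcal D$ is a lattice of regular languages closed under quotients by words, then so is $\mathrm{Pol}(\mathcal D)$, and the latter is also closed under plain and marked concatenation [15, 19].

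The class $\Sigma_n[<]$ consists of the languages defined by prenex first-order sentences with $n$ alternating, possibly empty, quantifier blocks, the first of them existential. These sentences use the order and the letter predicates. In $\Sigma_n[<,+1]$ they may also use successor and tests for the first position, the last position and the empty word. We put $\Pi_n=\text{co-}\Sigma_n$. The Boolean closure of $\Sigma_n[<,+1]$ is level $n$ of the dot-depth hierarchy [22]. We use the identities
$$\Sigma_1[<]=\mathrm{Pol}(\{\emptyset,A^*\}),\quad \Sigma_1[<,+1]=\mathrm{Pol}(\{\emptyset,\{\varepsilon\},A^+,A^*\}),\quad \Sigma_{n+1}=\mathrm{Pol}(\Pi_n),$$
the last of which holds in both signatures [19].

## 3 Main result

Consider the following axioms for a class $\mathcal D$ of languages over $A$.

1. All members of $\mathcal D$ are star-free, and $\emptyset,A^+,A^*\in\mathcal D$.
2. $\mathcal D$ is closed under union, intersection, and left and right quotients by words.
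3. $\mathcal D$ is closed under concatenation.

A class $\mathcal C$ is *admissible* if $\mathcal C=\mathrm{Pol}(\text{co-}\mathcal D)$ for such a $\mathcal D$.

An admissible class contains every singleton, so $\{w\}$ is $\mathcal C$-separable from $L$ exactly when $w\notin L$. Unlike in [1], we therefore cannot replace a nonregular $L$ by one regular language that behaves the same way in all instances. We use a list of regular instances instead.

**Theorem 3.1.** *Given VAS languages $K$ and $L$, one can effectively enumerate pairs $(K_i,L_i)$ of regular languages with the following property. For every admissible class $\mathcal C$, the language $K$ is $\mathcal C$-separable from $L$ if and only if $K_i$ is $\mathcal C$-separable from $L_i$ for all $i$.*

**Theorem 3.2.** *For every admissible class $\mathcal C$, $\mathcal C$-separability is decidable for VAS languages if and only if it is decidable for regular languages.*

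*Proof.* Regular languages are VAS languages, which gives one direction. For the other, run two searches in parallel. The first looks for an inseparable pair $(K_i,L_i)$. The second looks for a regular $S\in\mathcal C$ with $K\subseteq S$ and $S\cap L=\emptyset$. Here $S\in\mathcal C$ holds exactly when $S$ is $\mathcal C$-separable from its complement, and the other two conditions reduce to VAS reachability [14]. By Theorem 3.1, exactly one search succeeds. ∎

**Remark 3.3.** The language $K$ is separable from $A^*$ exactly when it is empty. Hence all these problems are Ackermann-hard [3, 12]. For context-free inputs over at least two letters they are undecidable, because admissible classes contain the definite languages [9].

## 4 Applications

**Quantifier alternation.** For $n\ge2$ and either signature, $\Sigma_n$ is admissible, with $\mathcal D=\Sigma_{n-1}$. The class $\Sigma_1[<,+1]$ is admissible too, with
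$$\mathcal D_0=\{\emptyset\}\cup\{A^kA^*\mid k\in\mathbb N\}.$$

**Theorem 4.1.** *For every $n\ge1$ and both signatures, $\Sigma_n$-separability and $\Pi_n$-separability of VAS languages are decidable.*

*Proof.* Exchanging $K$ and $L$ turns $\Pi_n$ into $\Sigma_n$. The class $\Sigma_1[<]$ consists of the languages that are upward closed for the subword order. Thus $K$ is $\Sigma_1[<]$-separable from $L$ exactly when it avoids the downward closure of $L$, which is computable [7].

In all other cases Theorem 3.2 applies. For regular languages, the problem is decidable for $n\le3$ by [17, 19, 20]. For larger $n$, we use the result of [5] that covering, and hence separation, of regular languages is decidable at each integer level of the dot-depth hierarchy. Lemma B.1 reduces $\Sigma_n$-separation in either signature to that problem. ∎

**The simplest first-order separator.** The first-order definable languages are the star-free ones. They form an admissible class, with $\mathcal D$ the class itself, and their separation problem for regular inputs is decidable [8, 18]. So we can decide whether two VAS languages have a first-order separator. If they do, we test $n=1,2,\dots$ in turn. All our reductions are uniform in $n$, which gives the following.

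**Corollary 4.2.** *Given two VAS languages, it is decidable whether they are $\Sigma_n$-separable for some $n$. Computing the least such $n$ reduces to $\Sigma_n$-separation of regular languages, with $n$ part of the input.*

**Other hierarchies.** Take any concatenation hierarchy whose basis is a quotient-closed Boolean algebra of star-free languages. Each half level from $3/2$ on is $\mathrm{Pol}(\text{co-}\mathcal D)$, where $\mathcal D$ is the preceding half level [19]. Theorem 3.2 applies to all these levels.

## 5 Proof of the main result

Inseparability is witnessed by two runs, in general of infinite length, whose labels $\mathcal C$ cannot separate. We pump these runs until they satisfy a finite description, called a *certificate*. Each certificate defines a pair of regular languages, and these are the pairs of Theorem 3.1. Conversely, we show that two inseparable words from such a pair can be pumped into runs.

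Fix an admissible class $\mathcal C=\mathrm{Pol}(\text{co-}\mathcal D)$. We assume that both VAS have dimension $d$, that their transition sets are disjoint with union $T$, and that each has an *idle* transition with effect $0$ and label $\varepsilon$.

### Hyperfinite words

We work in an ultrapower over a nonprincipal ultrafilter on $\mathbb N$. A *word* is now a sequence of ordinary words modulo the ultrafilter. It has a first and a last position, but its length may be an infinite integer. *Positions* are the gaps between letters, including both ends.

Objects given by such sequences are *internal*, and ordinary objects are *standard*. Besides the transfer principle, we use *saturation*: countably many internal conditions can be met together if any finitely many of them can. The terms "finite" and "bounded" refer to standard bounds, whereas "hyperfinite" permits an infinite integer. Regular languages and subspaces are always standard. We fix $\omega=H!$ for an infinite integer $H$.

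We compare words over $T$ in four ways:

- $u\le v$ if every language of $\mathcal C$ that contains $h(u)$ contains $h(v)$;
- $u\sqsubseteq v$ if the same holds for $\mathcal D$;
- $u\sim v$ if $h(u)$ and $h(v)$ lie in the same star-free languages;
- $u\approx v$ if $u$ and $v$ lie in the same regular languages over $T$.

Thus $\approx$ implies $\sim$, which implies $\le$ and $\sqsubseteq$. A word $u$ is *idempotent* if $u\approx uu$. Lemmas 5.1 and 5.2 hold for every finite labeled alphabet $T$.

**Lemma 5.1.**

- (a) *The four relations are compatible with products, including hyperfinite ones.*
- (b) *If $u_1u_2\le v$, then $v=v_1v_2$ with $u_1\le v_1$ and $u_2\le v_2$. The same holds for $\sqsubseteq$.*
- (c) *If $u\le v$, then $v\sqsubseteq u$. If also $|u|\le1$, then $h(u)=h(v)$.*
- (d) *$u^N\sim u^{N'}$ for all infinite $N,N'$.*
- (e) *If $z\sqsubseteq u$, then $u^\omega\le u^\omega zu^\omega$.*
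- (f) *For standard $R,R'\subseteq T^*$, the language $h(R)$ is not $\mathcal C$-separable from $h(R')$ if and only if $x\le y$ for some hyperfinite words $x\in R$ and $y\in R'$.*

*Proof.* (a) The four classes are closed under quotients. So each relation is an intersection of syntactic preorders, and these are compatible with products.

(b) If $h(u_i)\in S_i\in\mathcal C$ for $i=1,2$, then $h(v)\in S_1S_2$. Since $\mathcal C$ is closed under intersection, saturation gives one factorization that works for all $S_1,S_2$. The argument for $\mathcal D$ is the same.

(c) The class $\mathcal C$ contains $\text{co-}\mathcal D$ and all singletons.

(d) Star-free languages are aperiodic.

(e) If $h(u)$ is empty, then so is $h(z)$, because $A^+\in\mathcal D$. Otherwise let $h(u^\omega)\in S_0a_1\cdots a_rS_r$ with $S_i\in\text{co-}\mathcal D$. The factor assigned to some $S_i$ contains $N$ consecutive copies of $h(u)$, with $N$ infinite. Since $u^Nzu^N\sqsubseteq u^{2N+1}\sim u^N$, replacing these copies by $h(u^Nzu^N)$ keeps the factor in $S_i$. Now apply (d).

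(f) Such $x,y$ clearly exclude a separator. Conversely, suppose there is no separator, and take finitely many languages of $\mathcal C$. The upward closure of $h(R)$ in the preorder they define belongs to $\mathcal C$, so it meets $h(R')$. Saturation yields $x$ and $y$. ∎

### Aligning two words

A *match* is a pair $(x,y)$ with $x\le y$. Tuples of words are multiplied componentwise. A *unit* is a pair of equally labeled words of length at most one. A *block* is a match of the form $(X^-XX^+,\;W^-ZW^+)$, where
$$X^-\le W^-,\qquad X\le Z,\qquad X^+\le W^+,\qquad X^-\approx X\approx X^+,$$
and $X,W^-,W^+$ are idempotent. We call $Z$ its *core*. Every block satisfies
$$Z\sqsubseteq X,\qquad X\le W^-,\qquad X\le W^+.\tag{1}$$
Hence a factorization of the core can be copied to $X$, and from there to $W^-$ and $W^+$.

**Lemma 5.2.**

- (a) *Every match is a hyperfinite product of units and blocks.*
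- (b) *Let $(x,y)$ be a match and select an occurrence of a letter in $y$. Then $(x,y)$ is a product of three matches, where the middle one is a unit containing the occurrence or a block whose core contains it.*
- (c) *Every quadruple $(Z,X,W^-,W^+)$ satisfying (1) is a hyperfinite product of quadruples satisfying (1) whose first entries are letters or idempotent.*

*Proof.* Each requirement is a countable conjunction of internal conditions. By saturation, it suffices to fix a morphism $\beta$ into a finite monoid and to prove the claims with $\approx$ weakened to equality under $\beta$.

By Simon's theorem [21], every nonempty word has a factorization tree whose height is bounded in terms of $\beta$. Its leaves are letters, and each inner node is either binary or has children that all share one idempotent image. By Ramsey's theorem, there is a standard $N$ such that among any $N$ words, some nonempty consecutive group has a product with idempotent image.

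We prove (a) and (b) by induction on the height of a tree for $x$. If $|x|\le1$, then $h(x)=h(y)$, so $(x,y)$ is a product of units. If the root has at most $2N$ children, split $y$ accordingly and apply induction.

Otherwise, split off the first $N$ and the last $N$ children, and split $y$ accordingly. Among the first $N$ pieces of $y$, choose a consecutive group $W^-$ with idempotent image. Choose $W^+$ likewise among the last $N$. Let $X^\pm$ be the corresponding factors of $x$, and let $X$ and $Z$ be what lies between the two groups. This is a block, because $X^-,X,X^+$ are nonempty products of children. For (a), apply induction to the children outside the block. For (b), apply induction if the occurrence lies in one of the $2N$ pieces. Otherwise it lies in $Z$.

For (c), expanding only the binary nodes of a tree for $Z$ cuts $Z$ into finitely many letters and factors with idempotent image. Copy this factorization to $X$ and then to $W^\pm$. ∎

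### Pumping a match

A *jump* in a word is a pair $p\le q$ of positions. Given finitely many jumps, consider an internal walk from the first position to the last. In each step it either reads the next letter or takes a jump from $q$ back to $p$. If every jump is taken a multiple of $\omega$ times, we call the word read a *detour*.

Cut the walk at the steps where it reads a letter for the first time. This shows that a detour is the original word with further words inserted at the right ends of the jumps. Put $B(\kappa)=(2\kappa^5+1)^2$.

**Lemma 5.3.** *Let $(x,y)$ be a match whose positions are internally colored with a finite number $\kappa$ of colors. Let $\tau_1<\tau_2<\cdots$ be positions, called marks, all in $x$ or all in $y$. Assume one of the following.*

- (A) *There are $B(\kappa)$ marks, and a jump is called safe if its ends have the same color.*
- (B) *There is a mark $\tau_i$ for every standard $i\ge1$, and certain jumps are called safe. Every nondecreasing sequence $p_1,p_2,\dots$ of positions has an infinite subsequence in which all jumps are safe. Every jump that has equally colored ends and spans an idempotent factor is safe.*

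*Then there is a match $(x',y')$ of detours of $x$ and $y$, each along at most five safe jumps. One jump joins two distinct marks and is taken $\omega$ times in a row, at a time when the walk has not yet moved beyond all marks.*

*Proof.* For a word cut into three parts $u=u_1u_2u_3$, write $\tilde u=u_1u_2^{\omega+1}u_3$.

If the marks lie in $x$, copy them to positions $\tau_i'$ of $y$ by Lemma 5.1(b). Choose $i<j$ with $(\tau_i,\tau_j)$ and $(\tau'_i,\tau'_j)$ safe. Cutting there, $(\tilde x,\tilde y)$ is as required.

Now let the marks lie in $y$. If $Z,X,W^-,W^+$ are each cut into three parts, and corresponding parts satisfy (1), then Lemma 5.1 gives
$$\tilde X^{\omega+1}\le(\tilde W^-)^\omega\,\tilde Z\,(\tilde W^+)^\omega.\tag{2}$$

Call a match *divisible* if it is a product of two matches whose boundary in the second word lies weakly between two distinct marks. The marks can then be distributed so that each factor receives at least one. Starting from $(x,y)$, divide as long as possible. Under (B), divide only the last piece. Let "many" mean at least $2\kappa^5+1$ under (A), and infinitely many under (B). We obtain many pieces, or an indivisible piece with many marks.

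*Many pieces.* Let piece $i$ begin at $\alpha_i$ in $x$ and at $\alpha_i'$ in $y$, and rename one of its marks $\tau_i$. Within the piece, copy $\tau_i$ along $\sqsubseteq$ to a position $\rho_i$ of $x$. Then copy $\rho_i$ along $\le$ to a position $\sigma_i$ of $y$.

Choose $i<j<k$ such that, in each of these five sequences, the jumps between the three indices are safe. Let $X=x[\alpha_i,\alpha_k]$, cut at $\rho_i,\rho_j$. Let $Z=y[\alpha'_i,\alpha'_k]$, cut at $\tau_i,\tau_j$. Let $W^-$ and $W^+$ be the same factor of $y$, cut at $\sigma_i,\sigma_j$. Replace $X$ and $Z$ by the two sides of (2). The results are detours, and the jump $(\tau_i,\tau_j)$ is taken before the walk moves beyond $\tau_k$.

*An indivisible piece.* Annotate each letter with the colors of its two ends. An annotated idempotent factor then has equally colored ends. Apply Lemma 5.2(b) to the piece and the letter following its first mark. Indivisibility excludes a unit, and it forces the core $Z$ of the resulting block to contain all marks of the piece.

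Copy the marks to $X$, and then to $W^\pm$. Choose two indices that give safe jumps in all four words, and replace $X$ and $Z$ by the two sides of (2). Since $W^-$ and $W^+$ are adjacent to $Z$, the results are detours. Besides the four chosen jumps, they use the jumps spanning the idempotent factors $X,W^-,W^+$, which are safe. This makes two jumps in $x$ and five in $y$. ∎

Lemma 5.1 is left-right symmetric, so the mirror image of Lemma 5.3 holds too.

### Making the runs recurrent

A word is *bounded modulo* a subspace $V\subseteq\mathbb Q^d$ if the effects of its prefixes lie in finitely many cosets of $V$. These subspaces are closed under intersection, so each word $u$ has a least one, denoted $V(u)$. If $u'$ is a factor of $u$, then $V(u')\subseteq V(u)$.

Call $u$ *proper* if $\Delta(u)\in V(u)$. Idempotent words are proper: a finite automaton can follow the coset along $u$, so $u\approx uu$ gives $2\Delta(u)\equiv\Delta(u)$ modulo $V(u)$.

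**Lemma 5.4.** *A hyperfinite sequence of pairs, or of quadruples, of words can be cut into finitely many intervals, each of which is a single tuple or has a product that is proper in every entry.*

*Proof.* Let $(u_j)_j$ be the product of the sequence. We use induction on $\sum_j\dim V(u_j)$. Color each boundary between tuples by the effects of the preceding prefixes modulo the spaces $V(u_j)$. Starting on the left, move to the last boundary of the current color, advance by one tuple, and repeat. This ends after finitely many steps.

Each interval between equally colored boundaries has its effects in the spaces $V(u_j)$. If its own spaces equal these, it is proper in every entry. Otherwise induction applies to it. ∎

Let $\ell$ be proper. An *$\ell$-cycle* is a word with effect in $V(\ell)$ such that, modulo $V(\ell)$, each of its prefixes has the effect of some prefix of $\ell$. An *expansion* of $\ell$ is a word $\ell^{\omega+1}\gamma^\omega\ell^\omega$, where $\gamma$ is an $\ell$-cycle. For example, $\ell^{2\omega+1}$ is an expansion.

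**Lemma 5.5.** *The two words of a match can be cut into finitely many letters and proper factors so that replacing each of these proper factors by a suitable expansion yields a match.*

*Proof.* By Lemmas 5.2(a) and 5.4, the match is a finite product of units, blocks, and matches of two proper words. We keep the units and raise the matches of proper words to the power $2\omega+1$.

Consider a block. By Lemmas 5.2(c) and 5.4, $(Z,X,W^-,W^+)$ is a finite product of quadruples satisfying (1). Each is proper in all entries, or has a letter or an idempotent word as first entry. In the former case, raise all entries to the power $2\omega+1$. In the latter case, do so only for an idempotent first entry, which preserves its $\approx$-class. The new product $(\hat Z,\hat X,\hat W^-,\hat W^+)$ satisfies (1), and $\hat Z$ arises from $Z$ in the required way.

Put $Y=X\hat XX$ and $Y^\pm=W^\pm\hat W^\pm W^\pm$. Then $Y\le Y^\pm$ and $W^-\hat ZW^+\sqsubseteq Y$. By Lemma 5.1(e),
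$$Y^\omega\le (Y^-)^\omega W^-\cdot\hat Z\cdot W^+(Y^+)^\omega .$$
The word $\ell=X^-XX^+$ is idempotent. The word $Y$ is an $\ell$-cycle, because $X^-$, $X$ and the factors repeated in $\hat X$ have effects in $V(\ell)$. Idempotency gives $Y^\omega\approx\ell^{\omega+1}Y^\omega\ell^\omega$. In the same way, the two outer factors on the right are $\approx$-equivalent to expansions of $W^-$ and $W^+$. ∎

### Frames

A *frame* for a VAS consists of transitions $a_1,\dots,a_{m-1}$ and, for each *component* $i\in[1,m]$:

- a subspace $V_i\subseteq\mathbb Q^d$,
- a finite set $D_i$ of cosets of $V_i$,
- vectors $\mathrm{in}_i,\mathrm{out}_i\in(\mathbb N\cup\{\infty\})^d$.

A counter is *fixed* in component $i$ if it vanishes on $V_i$. We require $\mathrm{in}_1=s$, $\mathrm{out}_m=t$ and $\mathrm{in}_{i+1}=\mathrm{out}_i+\Delta(a_i)$. We also require $\mathrm{in}_i(c)+\delta(c)\ge0$ whenever $c$ is fixed in component $i$ and $\delta\in D_i$.

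A factorized word $\pi_1a_1\pi_2\cdots a_{m-1}\pi_m$ *fits* the frame if, for each $i$, we have $\Delta(\pi_i)\in V_i$ and the effect of every prefix of $\pi_i$ lies in a coset from $D_i$.

A run $\ell_1a_1\cdots a_{m-1}\ell_m$ with finitely many proper factors $\ell_i$ determines a frame. We take $V_i=V(\ell_i)$, the cosets visited by $\ell_i$, and the counter values before and after $\ell_i$, writing $\infty$ for infinite values.

A counter $c$ is *critical on entry* to component $i$ if it is not fixed there and $\mathrm{in}_i(c)$ is finite. For such a counter and a position $p$ of $\pi_i$, let $\mathrm{val}(p)$ be $\mathrm{in}_i(c)$ plus the effect on $c$ of $\pi_i$ up to $p$. Call $p$ *early* if $\mathrm{val}$ is bounded on the positions up to $p$. We say that $c$ *ascends* if $\mathrm{val}(p)\ge0$ for all early $p$. It *ascends steadily* if, in addition, one standard number bounds $\mathrm{val}(p)-\mathrm{val}(q)$ for all early $p\le q$.

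For counters *critical on exit* we use the mirror notions, reading $\pi_i$ backwards from $\mathrm{out}_i(c)$.

**Lemma 5.6.** *Suppose $K$ is not $\mathcal C$-separable from $L$. Then each of the two VAS has a run $\ell_1a_1\cdots\ell_m$ as above, and there is a match of words fitting the two frames, such that in every component of either word:*

1. *$\pi_i$ contains an infinite power of $\ell_i$;*
2. *$\Delta(\pi_i)\equiv\Delta(\ell_i)\pmod\omega$;*
3. *every counter that is critical on entry or on exit ascends steadily in the corresponding direction.*

*Proof.* Take a match of runs by Lemma 5.1(f). Apply Lemma 5.5, and insert idle transitions and empty factors to obtain the alternating form. Then properties 1 and 2 hold. A critical counter is unbounded on $\ell_i$, and $\pi_i$ begins and ends with $\ell_i$. Its values at early positions are therefore values of the original run, so it ascends.

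We make the ascents steady one at a time. Observe first that, by property 1, an ascending counter takes arbitrarily large standard values at early positions.

Color each position by its component and its coset. Call a jump $(p,q)$ safe if its ends have the same color, if $\mathrm{val}(p)\le\mathrm{val}(q)$ for every counter critical on entry for which $q$ is early, and if the mirror condition holds for counters critical on exit.

These jumps satisfy assumption (B). Given a nondecreasing sequence of positions, pass to a subsequence on which the color is constant and, for each critical counter, either all or none of the positions are early. Early values on entry are natural numbers, so they have a nondecreasing subsequence. Early values on exit are bounded along the sequence, so they have a constant subsequence. Moreover, an idempotent factor has effect zero on each counter that is bounded on it. The mirror image of (B) follows in the same way.

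Detours along safe jumps fit the frames and preserve properties 1 and 2. We claim that they also preserve ascents and steady ascents. Fix an ascending counter $c$, by symmetry critical on entry. Choose an early position $p^*$ at or beyond all early right ends of jumps. Let $k_0$ bound $\mathrm{val}$ up to $p^*$.

Until the walk first moves beyond $p^*$, the new value of $c$ equals $\mathrm{val}$ at the current position plus a surplus. This surplus starts at zero and never decreases. So during this initial part, the new value is nonnegative and drops by at most $k_0$. There are two cases.

- If the surplus becomes infinite, all new early positions belong to the initial part. Then $c$ ascends steadily.
- Otherwise the walk continues through the remaining old early positions without jumps, with a constant finite surplus. Together with the initial part, these are all the new early positions. So $c$ ascends, and it does so steadily if it did before.

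Finally, to make a given ascent steady, mark early positions with strictly increasing values and apply Lemma 5.3(B) or its mirror image. A jump that increases the surplus is taken $\omega$ times before the walk moves beyond some mark. Choosing $p^*$ at or beyond that mark puts us in the first case. After finitely many applications, property 3 holds. ∎

### Patterns

Pumping has destroyed the exact counter values. We now find factors that can restore them, whichever pair of marks Lemma 5.3 selects.

Fix a frame and a number $B\ge2$. For $v\in\mathbb Q^d$, let $[v]_i$ be the $m\times d$ matrix whose rows $j\ge i$ equal $v$ and whose other rows are zero. For a word, put $[w]_i=[\Delta(w)]_i$. This matrix records how inserting $w$ into component $i$ changes the values at all exits.

Let $J=\{(j,c)\mid\mathrm{out}_j(c)=\infty\}$, and write $E_{jc}$ for the unit matrices. Define
$$U=\sum_i[V_i]_i+\mathrm{span}\{E_{jc}\mid (j,c)\in J\},\qquad U_{\mathbb Z}=U\cap\mathbb Z^{m\times d}.$$
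We call the matrices $-E_{jc}$ with $(j,c)\in J$ the *slack vectors*.

A *pattern* consists of a component $i$, a subspace $F\subsetneq U$, a finite set $\Phi$ of cosets of $F$, and distinct points $p_1=0,p_2,\dots,p_B\in U/F$. An *occurrence* is a word with $B$ marks in increasing order. Every prefix $w$ must satisfy $[w]_i+F\in\Phi$, and the prefix $w$ ending at mark $l$ must satisfy $[w]_i+F=p_l$. The occurrences of a pattern form a regular language.

A *choice* for a finite set $\mathcal P$ of patterns selects, for each $P\in\mathcal P$, a difference $\delta_P=p_{l'}-p_l$ with $l<l'$. We call $\mathcal P$ *spanning* if every choice admits a chain
$$0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=U$$
as follows. Each $F_{l+1}/F_l$ is the cone generated by some slack vectors modulo $F_l$ and some $\delta_P$ whose pattern has subspace $F_l$. There are finitely many choices and finitely many candidate chains, so this property is decidable.

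**Lemma 5.7.** *From a spanning set $\mathcal P$ one can compute $\mu\ge1$ with the following property. If matrices $g_P\in U_{\mathbb Z}$ represent the cosets $\delta_P$ of a choice, then the monoid generated by them and the slack vectors contains $\mu U_{\mathbb Z}$.*

*Proof.* Fix a choice and its chain. Suppose the monoid contains $\mu_l$ times every integer point of $F_l$. The cone generators of $F_{l+1}/F_l$ depend only on the choice. So we can compute $\mu'\ge1$ such that, for every integer point $g$ of $F_{l+1}$, the coset of $\mu'g$ is a nonnegative integer combination of them.

Thus $\mu'g$ is an element of the monoid plus an integer point of $F_l$. Hence $\mu_l\mu'g$ lies in the monoid. Proceed along the chain, and take a common multiple over all choices. ∎

**Lemma 5.8.** *For the frame of a run $\ell_1a_1\cdots\ell_m$ and every standard $B\ge2$, there is a spanning set in which each pattern of component $i$ occurs in $\ell_i$.*

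*Proof.* Form a path in $\mathbb Z^{m\times d}$. First read $\ell_1,\dots,\ell_m$, taking the step $[a]_i$ for each letter $a$ of $\ell_i$. The point reached is positive infinite on $J$ and standard elsewhere. Then repeat each slack vector until its coordinate is zero. The whole path has standard displacement. By minimality of the spaces $V(\ell_i)$, it is unbounded modulo every subspace $F\subsetneq U$.

Fix such an $F$ and a translation-invariant total order on $\mathbb Q^{m\times d}/F$. By Lemma A.2, the path modulo $F$ has segments of finite diameter with arbitrarily long strictly decreasing subsequences. By the pigeonhole principle, a long enough subsequence has two points in the section of one slack vector, or $B$ points in one $\ell_i$ that agree modulo $V_i$. So some slack vector is negative, or some $\ell_i$ contains a pattern with subspace $F$ all of whose differences are negative.

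The orders form a compact space in the product topology, and each of these conditions is open. Hence a finite set $\mathcal P_F$ of patterns serves all orders.

Given a choice for $\mathcal P_F$, consider the $\delta_P$ and the nonzero slack vectors modulo $F$. No order makes them all positive, so no rational linear functional does. By Gordan's theorem, a nontrivial nonnegative combination of them vanishes. The vectors with positive coefficients generate a cone that is a nonzero subspace $F'/F$ of $U/F$.

Only finitely many spaces $F'$ arise. Start with $F=0$, repeat the construction for each $F'\ne U$, and take the union of the sets $\mathcal P_F$. ∎

### Certificates

Let $k$ be at least as large as all finite entries of the vectors $\mathrm{in}_i$ and $\mathrm{out}_i$. For a counter $c$ critical on entry to component $i$, its *monitor* is a deterministic automaton that reads $\pi_i$. It starts with $\nu=\mathrm{in}_i(c)$ and, on a letter $a$, performs
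$$\nu\mapsto\min(k,\;\nu+\Delta(a)(c)).$$
It *overflows* when the sum exceeds $k$, and it *fails* permanently when the sum is negative. Until failure, $\nu$ is a lower bound on $\mathrm{val}$. Counters critical on exit have mirror monitors.

From now on, the *color* of a position consists of its component, its coset, and the states of all monitors of that component.

A *certificate* consists of the following data.

- A frame for each of the two VAS, and a cap $k$. These determine the number $\kappa$ of possible colors, and we put $B=B(\kappa)$.
- For each frame, a spanning set of patterns for $B$. It determines a modulus $\mu$ by Lemma 5.7.
- For each frame, vectors $e_i\in V_i\cap\mathbb Z^d$ such that, for every $j$, the vector $s+\sum_{i\le j}e_i+\sum_{i<j}\Delta(a_i)$ agrees with the finite entries of $\mathrm{out}_j$.

Let $N=5Bn_0+1$, where $n_0$ is the total number of patterns in both sets. For each frame, consider the words that fit it and satisfy the following for every $i$:

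- $\Delta(\pi_i)\equiv e_i\pmod\mu$.
- $\pi_i$ consists of a *head*, then $B$ *rounds*, then a *tail*.
- Each entry monitor overflows $B$ times in the head before any failure. Each exit monitor does the same in the tail.
- Each round contains $N$ non-overlapping occurrences of each pattern of component $i$.

This defines two regular languages $R$ and $R'$. We enumerate all certificates and output the pairs $(h(R),h(R'))$. This enumeration does not depend on $\mathcal C$. Theorem 3.1 follows from the next two propositions.

**Proposition 5.9.** *If $K$ is not $\mathcal C$-separable from $L$, then for some certificate, $h(R)$ is not $\mathcal C$-separable from $h(R')$.*

*Proof.* Take the frames and the match of Lemma 5.6. Choose a cap $k$ that also bounds the drops in all steady ascents. Before failure, a monitor's state at position $q$ is
$$\min\Big(\mathrm{val}(q),\ k+\min_{p\le q}\big(\mathrm{val}(q)-\mathrm{val}(p)\big)\Big).$$
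So it does not fail at early positions. Since $\mathrm{val}$ is unbounded there, it overflows there infinitely often.

Take spanning sets from Lemma 5.8. The vectors $\Delta(\ell_i)$ satisfy the equations required of the $e_i$. By transfer, there are standard solutions $e_i$ with the same residues modulo $\mu$. Then $\Delta(\pi_i)\equiv e_i\pmod\mu$.

Cut the infinite power of $\ell_i$ in $\pi_i$ into $B+2$ infinite powers, and take the middle $B$ as rounds. Critical counters are unbounded on $\ell_i$. So the early positions on entry lie in the head, and those on exit lie in the tail. The two words thus belong to $R$ and $R'$, and Lemma 5.1(f) applies. ∎

### Constructing runs

**Proposition 5.10.** *If $h(R)$ is not $\mathcal C$-separable from $h(R')$ for some certificate, then $K$ is not $\mathcal C$-separable from $L$.*

*Proof.* Take a match $(x,y)$ with $x\in R$ and $y\in R'$. Call a factor a *loop* if its ends have the same color. A detour along equally colored jumps fits the frame, inherits its colors from the walk, and preserves the residues modulo $\mu$.

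*Creating powers.* We apply Lemma 5.3(A) finitely often, to marks in both words. Each application inserts words at no more than five positions of each word. One inserted word, placed within the span of the marks, contains the $\omega$-th power of the loop between two marks. A later insertion may split this power, in which case we keep an infinite power on one side.

First, for every pattern $P$ and every round of its component, use the marks of an occurrence that no earlier insertion has split. One exists by the choice of $N$. The round then contains an infinite power of a loop $w_P$ whose matrix represents a difference of $P$.

Second, for each component $i$ that has patterns, use $B$ boundaries of rounds as marks. This creates, between head and tail, an infinite power of a loop $\Omega_i$ that contains a whole round. From now on, $w_P$ denotes the loop for $P$ in that round. For components without patterns, let $\Omega_i$ be empty.

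Third, for each monitor, mark the positions reached by $B$ of its overflows. For a counter $c$ critical on entry, this creates in the head an infinite power of a loop $u_c$. This loop contains an overflow, so $\Delta(u_c)(c)>0$. The monitor has not failed by the end of this power, so every loop before it has nonnegative effect on $c$. For a counter $c$ critical on exit, we likewise obtain a power of a loop $v_c$ in the tail, with $\Delta(v_c)(c)<0$.

The powers of the $u_c$, $\Omega_i$ and $v_c$ are pairwise disjoint, as are the powers of the $w_P$ within $\Omega_i$. By Lemma 5.1(a) and (d), increasing their exponents preserves the $\sim$-class of the word. This remains true if we treat the copies of $\Omega_i$ differently. We can therefore repair the two words independently. Consider one of them.

*Correcting the exits.* The matrix $\sum_i[e_i-\Delta(\pi_i)]_i$ belongs to $\mu U_{\mathbb Z}$. By Lemma 5.7 and transfer, it is a nonnegative integer combination of the matrices of the $w_P$ and the slack vectors. Increase the exponents of the $w_P$ accordingly in one copy of each $\Omega_i$. Started from $s$, the word now attains all finite entries of all $\mathrm{out}_j$ exactly. In particular, it ends in $t$.

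*Raising the counters.* In each head, give the loops $u_c$ weights that are positive multiples of $\mu$. Choose them from right to left, each much larger than those already chosen. We can thus ensure that every initial group of these loops that includes $u_c$ has positive weighted effect on $c$. Choose weights for the $v_c$ symmetrically. Let $M$ be a multiple of $\mu$ exceeding the sum of the norms of all these weighted effects.

Let $G_0$ be the weighted sum of the matrices of all $u_c$ and $v_c$. Then
$$M\sum_{(j,c)\in J}E_{jc}-G_0-\mu\sum_i[\Omega_i]_i\ \in\ \mu U_{\mathbb Z}.$$
By Lemma 5.7, we can increase exponents of the $w_P$ in $\Omega_i^\mu$ to obtain loops $\Omega_i'$ such that
$$G=G_0+\sum_i[\Omega'_i]_i$$
is zero outside $J$ and at least $M$ on $J$.

For an integer $n$, insert $n$ copies of $\Omega_i'$ into the power of $\Omega_i$. Also increase the exponent of each $u_c$ and $v_c$ by $n$ times its weight. The finite entries of the $\mathrm{in}_i$ and $\mathrm{out}_i$ remain exact.

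Outside the inserted powers, each counter value has changed by $n$ times an integer independent of $n$, which we call its *gain* at that position. Inside an inserted power, the value differs from a convex combination of the values at the two ends by an amount bounded independently of $n$. Positive gains at both ends thus ensure nonnegative values for large $n$.

Consider a counter $c$ in component $i$. If it is fixed and $\mathrm{in}_i(c)$ is finite, the frame guarantees nonnegativity. If it is fixed and $\mathrm{in}_i(c)=\infty$, its gain is at least $M$ throughout.

Suppose it is not fixed, and consider the part before the copies of $\Omega_i'$.

- If $\mathrm{in}_i(c)=\infty$, the gain starts at $M$ or more. It stays positive by the choice of $M$.
- Otherwise, the monitor guarantees nonnegativity up to the end of the power of $u_c$. From there on, the gain is positive by the choice of weights.

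The mirror argument covers the part after the copies of $\Omega_i'$. In particular, the gain is positive at both ends of these copies.

For a sufficiently large hyperfinite $n$, the word is therefore a run. Repairing both words gives a match of runs, and Lemma 5.1(f) completes the proof. ∎

## A Paths in ordered spaces

Fix the following standard objects: a finite-dimensional rational vector space $E$ with a translation-invariant total order, a finite set $\Gamma\subseteq E$ of steps, and a number $b\ge1$.

**Lemma A.1.** *There are a linear map $g\colon E\to\mathbb R$ and a constant $C$ with the following property. Every finite sequence $p_0,\dots,p_l$ that has steps in $\Gamma$ and is a union of $b$ strictly increasing subsequences satisfies $g(p_l-p_0)\ge l-C$.*

*Proof.* We use induction on $\dim E$. If $E=0$, then $l<b$. Otherwise, zero is not in the convex hull of the positive vectors, so some nonzero linear map $f\colon E\to\mathbb R$ is nonnegative on them. Let $E'=\ker f$. The constants below do not depend on the sequence.

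Color the points by their subsequences. Then $f$ is nondecreasing on each color. Along the whole sequence, $f$ drops by at most $C_1=b\max|f(\Gamma)|$, since a larger drop would give $b+1$ points with strictly decreasing values. So on each color, $f$ grows by at most $f(p_l-p_0)+2C_1$.

Choose $\eta>0$ such that $2b\eta$ is smaller than every nonzero value of $|f|$ on signed sums of fewer than $2b$ steps. Cut the sequence greedily into maximal segments on which $f$ varies by at most $\eta$ within each color. The number of segments is at most
$$1+b\,\big(f(p_l-p_0)+2C_1\big)/\eta .$$

Consider a segment starting at $p$. Its steps form a graph on the colors. For each color $c$ that occurs, let $q_c$ be the sum of the steps on a simple path from the color of $p$ to $c$. Shift each point $p'$ of color $c$ to $p'-p-q_c$.

Every shifted point has $|f|\le b\eta$, and consecutive ones differ by a signed sum of fewer than $2b$ steps. By the choice of $\eta$, these differences lie in $E'$. The shifted sequence thus lies in $E'$, has steps in a fixed finite set, and is still a union of $b$ strictly increasing subsequences.

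Induction gives a map on $E'$, which we extend linearly to a map $g'$ on $E$. Summing over the segments, $g'(p_l-p_0)$ is at least $l$ minus $C_2$ times the number of segments, for some constant $C_2\ge0$. Take $g=g'+(C_2b/\eta)f$. ∎

**Lemma A.2.** *A hyperfinite path with steps in $\Gamma$ that is unbounded and has standard displacement has a segment of finite diameter containing a strictly decreasing subsequence of length $b+1$.*

*Proof.* Suppose not, and take $g$ and $C$ from Lemma A.1. Choose a standard radius that no sum of at most $C+1$ steps attains. Cut the path greedily into segments, each ending when it first reaches that distance from its own start. The last segment may be incomplete. Since the path is unbounded, the number of segments is infinite.

Erase the cycles from a complete segment. What remains is a finite sequence of distinct points with more than $C+1$ steps. It has no strictly decreasing subsequence of length $b+1$, so it is a union of $b$ strictly increasing ones. Hence $g$ increases by at least $1$ along every complete segment. The total displacement then has infinite $g$-value, a contradiction. ∎

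## B Reductions between regular problems

The following reductions use familiar constructions. We include them to connect Theorem 4.1 with the statement of [5].

**Lemma B.1.** *Let $n\ge2$ and let the inputs be regular.*

- (a) *$\Sigma_n[<,+1]$-separation reduces to separation at level $n$ of the dot-depth hierarchy.*
- (b) *$\Sigma_n[<]$-separation reduces to $\Sigma_n[<,+1]$-separation.*

*Proof.* (a) Given $R,S\subseteq A^*$, add a letter $\#$ to obtain an alphabet $A'$. Consider
$$R'=\#(S\#)^+R\#(S\#)^+,\qquad S'=\#(S\#)^+.$$
Suppose $Q\in\Sigma_n$ separates $R$ from $S$. Since $A^*\in\Pi_1$ over $A'$, the language $A'^*\#Q\#A'^*$ belongs to $\Sigma_n$, and it separates $R'$ from $S'$.

Otherwise there are hyperfinite words $u\in R$ and $v\in S$ with $u\le v$. This also holds over $A'$, and it implies $u\sqsubseteq v$. By Lemma 5.1(a), (d) and (e), each of the words $\#(v\#)^\omega u\#(v\#)^\omega$ and $\#(v\#)^\omega$ is below the other. So no Boolean combination of $\Sigma_n$ languages separates $R'$ from $S'$.

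(b) Add a letter $e$ and take the inverse images of both languages under the morphism that erases $e$. A $\Sigma_n[<]$ separator for the original languages yields one for the inverse images, by relativizing its quantifiers.

For the converse, put $\mathrm{pad}(a_1\cdots a_l)=e^\omega a_1e^\omega\cdots a_le^\omega$. Write $\le_n$ and $\le_n^+$ for the preorders of the two signatures. Let $\le_0$ be the total relation and $\le_0^+$ the preorder of $\mathcal D_0$. By Lemma 5.1(f), it suffices to show that $u\le_nv$ implies $\mathrm{pad}(u)\le_n^+\mathrm{pad}(v)$. We use induction on $n$. For $n=0$, both padded words are infinite.

For $n\ge1$, let $\mathrm{pad}(u)\in S_0b_1\cdots b_rS_r$, where the complements of the $S_j$ belong to level $n-1$. Select each letter of $u$ that serves as some $b_j$ or is adjacent to a padding containing one. Write $u=u_0c_1u_1\cdots c_qu_q$ accordingly. As in Lemma 5.1(b), closure under marked concatenation gives $v=v_0c_1v_1\cdots c_qv_q$ with $u_i\le_nv_i$. Thus $v_i\le_{n-1}u_i$, and induction gives $\mathrm{pad}(v_i)\le^+_{n-1}\mathrm{pad}(u_i)$.

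If $u_i$ is nonempty, its factor $\mathrm{pad}(u_i)$ contains no $b_j$. If $u_i$ is empty, that factor contains an infinite run of $e$'s without any $b_j$, and this run is $\sim$-equivalent to $\mathrm{pad}(u_i)$. Replacing this factor or run by $\mathrm{pad}(v_i)$, for every $i$, preserves membership in $S_0b_1\cdots b_rS_r$. The resulting word is $\sim$-equivalent to $\mathrm{pad}(v)$. ∎
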